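\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newenvironment{proof}{\trivlist
\item[\hskip\labelsep{\em Proof}\,:]}{\hfill{$\Box$}\endtrivlist}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\L{\mathbb{L}}
\def\Gb{\mathcal{G}}
\def\Cb{\mathcal{C}}
\def\Ab{\mathcal{A}}
\def\eps{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ovr}{\overline}
\newcommand{\hO}{\widehat{\Omega}}

\title{Counting conformally equivalent maximal graphs\\ by the directions of their cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
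\maketitle

\begin{abstract}
We give an elementary proof of Fern\'andez's theorem that a conformal structure is shared by exactly $2^n$ non-congruent marked entire maximal graphs with $n+1$ singularities. Each singularity is a cone opening upwards or downwards, and we show that these directions can be prescribed freely and determine the graph. The proof applies the argument principle and the Fredholm alternative to one linear boundary value problem. It also identifies the connected components of the space of these graphs.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

This paper deals with maximal graphs in the Lorentz-Minkowski space $\L^3$, which is $\R^3$ with the metric $dx_1^2+dx_2^2-dx_3^2$. These are the graphs $x_3=u(x_1,x_2)$ of solutions of
\begin{equation}\label{eq:maximal}
\mbox{Div}\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}=0,\qquad |\nabla u|<1,
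\end{equation}
or, in geometric terms, the spacelike graphs with zero mean curvature.\\

Calabi \cite{calabi} showed that a solution defined on the whole plane is affine. The situation changes once finitely many singular points are allowed. With one singular point we find the Lorentzian catenoid \cite{ecker}, and among the graphs with two are the Riemann type examples of \cite{lls}. Fern\'andez, L\'opez and Souam \cite{fls} proved that the entire maximal graphs with horizontal end and $n+1$ ordered singular points form a manifold $\Gb_n$ of dimension $3n+4$. At a singular point such a graph is tangent to the upper or to the lower half of the light cone, so every singular point carries a {\em sign}.

The regular part of one of these graphs is conformally a circular domain, namely the complement in $\C$ of $n+1$ disjoint discs. This led Fern\'andez \cite{fernandez} to the following question.
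\begin{quote}
{\bf Problem.} {\em Count the entire maximal graphs having a prescribed circular domain, with $n+1$ boundary circles, as their conformal structure.}
\end{quote}

Her answer, $2^n$, is Theorem 4.2 of \cite{fernandez}, and her proof is the only one we know of. It encodes the graphs as divisors on the double of the domain satisfying an equation in the Jacobian. A covering theorem from \cite{fls} shows that the number of solutions does not depend on the domain. The solutions are then listed for a hyperelliptic double, by a computation with divisors and the Riemann-Roch theorem.

Here we work directly on the given domain, and show that {\em each of the $2^{n+1}$ choices of signs is realized by exactly one normalized graph}. A reflection reverses all the signs, and this leaves $2^n$ graphs. The point is that, once the signs are fixed, the square roots of the Weierstrass data solve a linear problem. We solve it in Section \ref{sec:linear}, where a single count of zeros gives uniqueness, hence existence, and also the spacelike condition. The graphs are counted in Section \ref{sec:count} (Theorem \ref{th:main}), and the components of $\Gb_n$ in Section \ref{sec:comp} (Theorem \ref{th:comp}). We use neither compact Riemann surfaces nor the covering and representation theorems of \cite{fls}.

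Two points in the statement need care. First, as in the proof given in \cite{fernandez}, the singular points are ordered and homotheties count as congruences (Remark \ref{re:marks} treats unordered singular points). Second, \cite{fernandez} also states the theorem by saying that $\Gb_n$ has $2^n$ components. This is true after identifying each graph with its reflection in a horizontal plane. We prove that $\Gb_n$ itself has $2^{n+1}$.\\

The tools we combine are known. Square roots of Weierstrass data form the spinor representation, which Kusner and Schmitt \cite{ks} used to turn quadratic conditions on minimal surfaces into linear ones; see \cite{desideri} for its form in $\L^3$. When all the signs agree, our boundary condition is the one relating the Szeg\H{o} and Garabedian kernels \cite{bell}, and it also appears in the Ising model \cite{ci}. Lemma \ref{lem:zeros} is an instance of the classical count of zeros in Riemann-Hilbert problems \cite{vekua}, and the parity behind it is familiar from real theta characteristics \cite{gh}. Proposition \ref{pro:exist} follows the method of functional equations for circular domains \cite{mr}. Finally, Connor and Fujimori \cite{cf} prescribe the directions of the cones in an explicit family of symmetric singly periodic maximal graphs. What we need of these ideas is proved below.

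%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

\subsection{Maximal graphs}

We write $\L^3=\C\times\R$ and fix $n\geq 0$. An {\em entire maximal graph with $n+1$ (conelike) singularities} is the graph $G$ of a continuous function $u:\C\to\R$ which is a smooth solution of \eqref{eq:maximal} away from $n+1$ distinct points $p_0,\ldots,p_n$, and satisfies
\begin{equation}\label{eq:cone}
u(w)-u(p_j)=(\eps_j+o(1))\,|w-p_j|\quad\mbox{as } w\to p_j,\qquad \eps_j\in\{\pm1\}.
\end{equation}
Every non-removable isolated singularity has this form \cite{ecker,fls}. We call $\eps=(\eps_0,\ldots,\eps_n)$ the {\em signs} of $G$. Our graphs are {\em marked}, which means that the singular points $q_j=(p_j,u(p_j))$ are ordered, and they are oriented by the projection to $\C$.

Two marked graphs are {\em congruent} if an isometry of $\L^3$ followed by a homothety takes one to the other and respects the order of the singular points. Such a map either preserves or exchanges the two halves of the light cone. Hence {\em congruent graphs have equal or opposite signs}.

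Let $X=(F,h)$ be a map from a planar domain to $\C\times\R$. The induced metric $|dF|^2-dh^2$ is a multiple of $|dz|^2$ if and only if
\begin{equation}\label{eq:conf}
F_z\,\ovr{F_{\bar z}}=h_z^2,
\end{equation}
and it then equals $(|F_z|-|F_{\bar z}|)^2|dz|^2$. A conformal spacelike immersion is maximal if and only if it is harmonic, that is, if $F_z$, $\ovr{F_{\bar z}}$ and $h_z$ are holomorphic.

\subsection{Circular domains and conformal parameterizations}

A (marked) {\em circular domain} is a set
$$\Omega=\{z\in\C\;:\;|z-z_j|\geq r_j,\ j=0,\ldots,n\},$$
where $r_j>0$ and the closed discs $\{|z-z_j|\leq r_j\}$ are pairwise disjoint. We denote its boundary circles by $C_0,\ldots,C_n$, and by $\nu=(z-z_j)/r_j$ the unit normal along $C_j$ that points into $\Omega$. We put $\hO=\Omega\cup\{\infty\}$, and call a function {\em holomorphic on $\hO$} if it is holomorphic on a neighborhood of $\hO$ in the Riemann sphere. By Koebe's uniqueness theorem, any biholomorphism between the interiors of two circular domains has the form $z\mapsto\alpha z+\beta$.

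A {\em conformal parameterization} of $G$ is a continuous map $X=(F,h):\Omega\to G$ which sends $C_j$ to $q_j$ and maps $\Int\Omega$ biholomorphically onto the regular part of $G$. We then say that $G$ has {\em conformal structure} $\Omega$. Note that $F$ is an orientation preserving diffeomorphism from $\Int\Omega$ onto $\C\setminus\{p_0,\ldots,p_n\}$, so $|F_{\bar z}|<|F_z|$ on $\Int\Omega$.

The following standard description is the setting in which the Problem is posed.

\begin{proposition}[\cite{fls}]\label{pro:global}
Let $G$ be an entire maximal graph with $n+1$ singularities.
\begin{enumerate}[(i)]
\item $G$ is an entire graph over every spacelike plane, and its tangent plane has a spacelike limit at infinity. If this limit is horizontal, then $u(w)=c\log|w|+O(1)$ at infinity for some $c\in\R$.
\item $G$ has a conformal parameterization $X$. This map extends harmonically across the boundary circles, and $X_z$ is meromorphic at $\infty$.
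\end{enumerate}
\end{proposition}

When the limit in $(i)$ is horizontal, that is, when $\nabla u\to0$, we say that $G$ has {\em horizontal end} and {\em logarithmic growth} $c$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A linear approach to the problem}\label{sec:linear}

Fix a circular domain $\Omega$ and signs $\eps\in\{\pm1\}^{n+1}$. We look for holomorphic functions $\psi$ on $\hO$ such that
\begin{equation}\label{eq:psi}
\nu\,\psi=\eps_j\,\ovr{\psi}\quad\mbox{on } C_j,\qquad j=0,\ldots,n.
\end{equation}
They form a real vector space.

\begin{lemma}\label{lem:zeros}
A solution $\psi\not\equiv0$ of \eqref{eq:psi} has exactly one zero on each circle $C_j$, and no other zeros in $\hO$. In particular, $\psi(\infty)\neq0$.
\end{lemma}

\begin{proof}
Let $z^*$ be the image of $z$ under the inversion in $C_j$. By the identity principle,
$$\frac{z-z_j}{r_j}\,\psi(z)=\eps_j\,\ovr{\psi(z^*)}$$
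near $C_j$. Let $k_j^\pm$ be the winding numbers of $\psi$ along the counterclockwise circles $|z-z_j|=r_j\rho^{\pm1}$, where $\rho>1$ is close to $1$. The inversion exchanges these circles and keeps their direction, so $1+k_j^+=-k_j^-$. By the argument principle, the number of zeros of $\psi$ on $C_j$ is
$$k_j^+-k_j^-=2k_j^++1.$$
Hence the integer $k_j^+$ is non-negative. On the other hand, the number of zeros in $\Int\Omega\cup\{\infty\}$ is $-\sum_j k_j^+$. Therefore all the $k_j^+$ vanish.
\end{proof}

\begin{proposition}\label{pro:exist}
For each $\lambda\in\C$ there is a unique solution $\psi_\lambda$ of \eqref{eq:psi} with $\psi_\lambda(\infty)=\lambda$. Moreover, $\psi_\lambda(z)$ is jointly continuous in the centers, the radii and the point $z\in\Omega$.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:zeros}. Let $\Ab$ be the space of continuous functions on $\{|\zeta|\leq1\}$ that are holomorphic inside, regarded as a real Banach space with the maximum norm. For $f=(f_0,\ldots,f_n)\in\Ab^{n+1}$ put
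$$T_jf(z)=\eps_j\,\frac{r_j}{z-z_j}\;\ovr{f_j\Big(\frac{r_j}{\bar z-\bar z_j}\Big)},
\qquad
(Kf)_k(\zeta)=\sum_{j\neq k}T_jf(z_k+r_k\zeta).$$
The function $T_jf$ is holomorphic for $|z-z_j|>r_j$, is bounded by $\|f_j\|$, and vanishes at $\infty$. Since the closed discs are disjoint, the functions $(Kf)_k$ are holomorphic and bounded by $n\|f\|$ on a fixed disc of radius greater than $1$. By Montel's theorem, $K$ is a compact operator on $\Ab^{n+1}$.

Suppose that $f-Kf=(\lambda,\ldots,\lambda)$. Then each $f_k$ is holomorphic beyond the unit circle, so
\begin{equation}\label{eq:formula}
\psi=\lambda+\sum_{j=0}^nT_jf
\end{equation}
is holomorphic on $\hO$, with $\psi(\infty)=\lambda$. At a point $z=z_k+r_k\nu$ of $C_k$ we have
\begin{equation}\label{eq:boundary}
\psi(z)=f_k(\nu)+\eps_k\,\ovr{\nu f_k(\nu)},
\end{equation}
and so $\nu\psi=\nu f_k(\nu)+\eps_k\ovr{f_k(\nu)}=\eps_k\ovr\psi$. Thus $\psi$ solves \eqref{eq:psi}.

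If $\lambda=0$, Lemma \ref{lem:zeros} gives $\psi\equiv0$. The first summand in \eqref{eq:boundary} has only non-negative Fourier modes and the second only negative ones, so $f=0$. Hence $I-K$ is injective, and by the Fredholm alternative it is invertible. This proves existence for every $\lambda$.

Finally, let the centers and radii vary slightly. The operator $K$ only involves the values of the $f_j$ on a fixed compact subset of the open unit disc, where the unit ball of $\Ab$ is equicontinuous. So $K$, and with it $(I-K)^{-1}$, varies continuously in the operator norm. The last assertion now follows from \eqref{eq:formula}.
\end{proof}

\begin{corollary}\label{co:pair}
There is a unique pair $(a,b)$ of holomorphic functions on $\hO$ such that
\begin{equation}\label{eq:pair}
a(\infty)=1,\qquad b(\infty)=0,\qquad \nu\,b=\eps_j\,\bar a\quad\mbox{on } C_j,\quad j=0,\ldots,n.
\end{equation}
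It satisfies $|b|<|a|$ on $\Int\Omega$ and $|b|=|a|>0$ on $\partial\Omega$.
\end{corollary}

\begin{proof}
The functions $a=(\psi_1-i\psi_i)/2$ and $b=(\psi_1+i\psi_i)/2$ satisfy \eqref{eq:pair}. Conversely, \eqref{eq:pair} gives by conjugation $\nu a=\eps_j\bar b$ on $C_j$. Hence $\lambda a+\bar\lambda b$ solves \eqref{eq:psi}, and so
$$\lambda a+\bar\lambda b=\psi_\lambda\qquad\mbox{for all }\lambda\in\C.$$
This proves uniqueness. It also shows that every point where $|a|=|b|$ is a zero of some $\psi_\lambda$ with $\lambda\neq0$. By Lemma \ref{lem:zeros} there is no such point in $\Int\Omega$, so the inequality $|b|<|a|$, which is true near $\infty$, holds on all of $\Int\Omega$.

On $C_j$ we have $|a|=|b|$. If $a$ and $b$ vanished at a point of $C_j$, all the $\psi_\lambda$ would vanish there. Choosing $\lambda\neq0$ so that $\psi_\lambda$ vanishes at a second point of $C_j$, we would contradict Lemma \ref{lem:zeros}.
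\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting maximal graphs on an arbitrary circular domain}\label{sec:count}

We show first that every graph comes from one of the pairs $(a,b)$, and then that every pair gives a graph.

\begin{proposition}\label{pro:caract}
Let $X=(F,h):\Omega\to G$ be a conformal parameterization of an entire maximal graph with horizontal end and signs $\eps$. Then $F_z(\infty)\in\C\setminus\{0\}$. If $F_z(\infty)=1$, then
\begin{equation}\label{eq:repr}
dF=a^2\,dz+\bar b^2\,d\bar z,\qquad dh=2\re(ab\,dz),
\end{equation}
where $(a,b)$ is the pair that Corollary \ref{co:pair} associates to $\Omega$ and $\eps$.
\end{proposition}

\begin{proof}
By \eqref{eq:cone}, the harmonic function $\eps_j(h-u(p_j))$ vanishes on $C_j$ and is positive at nearby points of $\Int\Omega$. Hopf's boundary lemma gives
\begin{equation}\label{eq:hopf}
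\eps_j\,\partial_\nu h>0\quad\mbox{on } C_j.
\end{equation}
So $F_z\neq0$ on $\partial\Omega$, by \eqref{eq:conf}. Since $|F_{\bar z}|<|F_z|$ on $\Int\Omega$, the function $F_z$ has no zeros in $\Omega$.

We compute its winding numbers as in the local analysis of singularities in \cite{fls}. Let $\gamma$ be a counterclockwise circle in $\Int\Omega$. The regular simple closed curve $F\circ\gamma$ is positively oriented, because $F$ preserves orientation and maps the part of $\Int\Omega$ outside $\gamma$ to an unbounded connected set. By the theorem of turning tangents, its velocity $F_z\gamma'+F_{\bar z}\ovr{\gamma'}$ has winding number $1$. The dominant term $F_z\gamma'$ has the same winding number, so $F_z$ has winding number $0$ along $\gamma$.

Taking $\gamma$ large, we see that $F_z$ has neither a zero nor a pole at $\infty$. Taking $\gamma$ close to each $C_j$, we see that $F_z$ has a holomorphic square root $a$ on $\hO$. Assume now that $F_z(\infty)=1$, choose $a(\infty)=1$, and put $b=h_z/a$. Then \eqref{eq:conf} gives $\ovr{F_{\bar z}}=b^2$, so \eqref{eq:repr} holds.

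It remains to check \eqref{eq:pair}. At infinity $dF$ is bounded and $\nabla u\to0$. As $h=u\circ F$, it follows that $h_z\to0$, so $b$ is holomorphic on $\hO$ and $b(\infty)=0$. Since $F$ is constant on $C_j$, along this circle we have
$$0=dF(i\nu)=i(\nu a^2-\bar\nu\bar b^2).$$
Thus $\nu b=\pm\bar a$ at each point of $C_j$, and there $\partial_\nu h=2\re(\nu ab)=\pm2|a|^2$. By \eqref{eq:hopf}, the sign is $\eps_j$.
\end{proof}

\begin{proposition}\label{pro:converse}
For any $\Omega$ and $\eps$, let $(a,b)$ be the pair of Corollary \ref{co:pair}. Then \eqref{eq:repr} defines, up to translation, a conformal parameterization $X=(F,h)$ on $\Omega$ of an entire maximal graph with $n+1$ singularities, horizontal end and signs $\eps$.
\end{proposition}

\begin{proof}
The two forms in \eqref{eq:repr} are closed. On $C_j$ we have $\bar\nu\bar b^2=\nu a^2$ and $\nu ab=\eps_j|a|^2$, so both vanish on the tangent vector $i\nu$. Since the circles generate the homology of $\Omega$, the map $X$ is well defined. It takes a constant value $q_j=(p_j,h_j)$ on $C_j$, where
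\begin{equation}\label{eq:normal}
\partial_\nu X=2\,(\nu a^2,\ \eps_j|a|^2).
\end{equation}
The map $X$ is harmonic and satisfies \eqref{eq:conf}. As $|b|<|a|$ on $\Int\Omega$, it is a conformal maximal immersion there, and $F$ has positive Jacobian $|a|^4-|b|^4$.

Next we show that the image is a graph. At infinity $F_z\to1$ and $F_{\bar z}\to0$, so $F(z)=z+o(|z|)$ and $F$ is proper. If $w\notin\{p_0,\ldots,p_n\}$, then $F-w$ has winding number $1$ along a large circle and $0$ along each $C_j$. Since the Jacobian is positive, $w$ has exactly one preimage. It follows that the open map $F|_{\Int\Omega}$ is injective, for otherwise an open set of values would be taken twice. It is therefore a diffeomorphism onto an open set $U\supset\C\setminus\{p_0,\ldots,p_n\}$. No $p_j$ lies in $U$, since otherwise $z=F^{-1}(F(z))$ would converge to an interior point as $z$ approaches $C_j$. Thus $U=\C\setminus\{p_0,\ldots,p_n\}$. The points $p_j$ are distinct because $U$, like $\Int\Omega$, has first Betti number $n+1$.

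Consequently $X(\Omega)$ is the graph of a function $u:\C\to\R$ that solves \eqref{eq:maximal} on $U$. By properness, $F^{-1}(w)$ approaches $C_j$ as $w\to p_j$. By \eqref{eq:normal},
$$X(z+t\nu)=q_j+2t\,\big(\nu a(z)^2,\ \eps_j|a(z)|^2\big)+O(t^2)$$
uniformly for $z\in C_j$. As $a$ has no zeros on $C_j$, this gives \eqref{eq:cone}. Finally, at infinity $dF$ tends to the identity and $dh$ tends to $0$, so the end is horizontal.
\end{proof}

\begin{definition}\label{def:graph}
We denote by $G(\Omega,\eps)$ the marked graph of Proposition \ref{pro:converse}, translated so that $q_0$ is the origin.
\end{definition}

For example, if $\Omega=\{|z|\geq1\}$ then $a=1$ and $b=\eps_0/z$, and we obtain the Lorentzian catenoid $X=(z-1/\bar z,\ 2\eps_0\log|z|)$.

\begin{theorem}\label{th:main}
Let $\Omega$ be any circular domain with $n+1$ boundary circles. Up to congruence, there are exactly $2^n$ marked entire maximal graphs with conformal structure $\Omega$. They are the graphs $G(\Omega,\eps)$, and $G(\Omega,\eps)$ is congruent to $G(\Omega,\eps')$ if and only if $\eps'=\pm\eps$.
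\end{theorem}

\begin{proof}
Let $X=(F,h):\Omega\to G$ be a conformal parameterization. By Proposition \ref{pro:global}, an isometry in the identity component of the Lorentz group, which preserves the orientation of $G$, makes the end horizontal. After a rotation about the vertical axis and a homothety we have $F_z(\infty)=1$. By Proposition \ref{pro:caract}, $G$ is now a translate of some $G(\Omega,\eps)$.

The reflection $x_3\mapsto-x_3$ replaces $(a,b)$ by $(a,-b)$, so it takes $G(\Omega,\eps)$ to $G(\Omega,-\eps)$. There are no further congruences among the $2^{n+1}$ graphs $G(\Omega,\eps)$, since congruent graphs have equal or opposite signs. Hence there are $2^n$ classes.
\end{proof}

\begin{remark}\label{re:marks}
If the order of the singular points is forgotten, $G(\Omega,\eps)$ and $G(\Omega,\eps')$ are congruent exactly when a conformal or anticonformal automorphism $\sigma$ of $\Omega$ permutes the circles so as to carry $\eps$ to $\pm\eps'$. Indeed, a congruence induces such a $\sigma$. Conversely, apply Theorem \ref{th:main} to $X\circ\sigma$, reflected in a vertical plane if $\sigma$ is anticonformal. So the number is still $2^n$ when no symmetry of $\Omega$ moves one circle to another, but it can be smaller otherwise. For three equal discs centered at the vertices of an equilateral triangle it is $2$.
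\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Components of the space of maximal graphs}\label{sec:comp}

Let $\Gb_n$ be the set of marked entire maximal graphs with $n+1$ singularities and horizontal end. Such a graph is determined by its singular points and its logarithmic growth \cite{klyachin,fls}. As in \cite{fernandez}, we give $\Gb_n$ the topology of the coordinates $(q_0,\ldots,q_n,c)$, which identify it with a subset of $\R^{3n+4}$. Let $\Gb_n^\eps$ be the set of graphs in $\Gb_n$ with signs $\eps$.

\begin{theorem}\label{th:comp}
The connected components of $\Gb_n$ are the $2^{n+1}$ sets $\Gb_n^\eps$. The quotient of $\Gb_n$ by the reflection $x_3\mapsto-x_3$, and its quotient by congruence, both have exactly $2^n$ connected components.
\end{theorem}

\begin{proof}
Let $\Cb_n$ be the set of circular domains with $z_0=0$. The centers and radii identify it with an open subset of $\R^{3n+1}$. It is connected, since we can shrink the discs and then move their centers. Consider the map
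$$\Phi_\eps:\Cb_n\times\L^3\to\Gb_n^\eps,\qquad \Phi_\eps(\Omega,q)=G(\Omega,\eps)+q.$$
The conformal parameterization of a graph in $\Gb_n^\eps$ is unique up to a change of variable $z\mapsto\alpha z+\beta$, and exactly one choice has $F_z(\infty)=1$ and $z_0=0$. So $\Phi_\eps$ is bijective, by Proposition \ref{pro:caract}.

It is also continuous. Indeed, $a$ and $b$ vary continuously with $\Omega$ by Proposition \ref{pro:exist}. The vector $q_j-q_0$ is the integral of \eqref{eq:repr} along a polygonal path from $C_0$ to $C_j$, whose vertices can be chosen, locally, to vary continuously with $\Omega$. Likewise $c=\frac{1}{\pi i}\oint ab\,dz$, where the integral is taken over a large circle.

By invariance of domain, $\Gb_n^\eps$ is a non-empty connected open subset of $\R^{3n+4}$. These sets partition $\Gb_n$, so they are its components. Finally, the reflection exchanges $\Gb_n^\eps$ and $\Gb_n^{-\eps}$, and their union is closed under congruence within $\Gb_n$. In either quotient, the images of these $2^n$ unions are therefore open, connected and pairwise disjoint.
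\end{proof}

\begin{remark}
The reflection cannot be omitted from the count $2^n$. Already for $n=0$, the upward and downward catenoids form the two components $\{c>0\}$ and $\{c<0\}$. In the parameterization of $\Gb_n$ in \cite[Remark 3.1]{fernandez}, this factor $2$ is the sign of the last coordinate, a real scale factor that cannot vanish.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{bell} S.~R. Bell, {\em The Cauchy Transform, Potential Theory, and Conformal Mapping}, CRC Press, 1992.

\bibitem{calabi} E. Calabi, {\em Examples of Bernstein problems for some nonlinear equations}, Proc. Sympos. Pure Math. 15 (1970), 223--230.

\bibitem{ci} D. Chelkak and K. Izyurov, {\em Holomorphic spinor observables in the critical Ising model}, arXiv:1105.5709.

\bibitem{cf} P. Connor and S. Fujimori, {\em Singly periodic maximal graphs with isolated singularities in Lorentz-Minkowski 3-space}, arXiv:2604.14675.

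\bibitem{desideri} L. Desideri, {\em The Plateau problem for polygonal boundary curves in Minkowski 3-space}, arXiv:1012.3582.

\bibitem{ecker} K. Ecker, {\em Area maximizing hypersurfaces in Minkowski space having an isolated singularity}, Manuscripta Math. 56 (1986), 375--397.

\bibitem{fernandez} I. Fern\'andez, {\em The number of conformally equivalent maximal graphs}, arXiv:0903.2950.

\bibitem{fls} I. Fern\'andez, F.~J. L\'opez and R. Souam, {\em The space of complete embedded maximal surfaces with isolated singularities in the 3-dimensional Lorentz-Minkowski space}, Math. Ann. 332 (2005), 605--643; arXiv:math/0311330.

\bibitem{gh} B.~H. Gross and J. Harris, {\em Real algebraic curves}, Ann. Sci. \'Ecole Norm. Sup. (4) 14 (1981), 157--182.

\bibitem{klyachin} A.~A. Klyachin, {\em Description of the set of singular entire solutions of the maximal surface equation}, Sb. Math. 194 (2003), 1035--1054.

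\bibitem{ks} R. Kusner and N. Schmitt, {\em The spinor representation of minimal surfaces}, arXiv:dg-ga/9512003.

\bibitem{lls} F.~J. L\'opez, R. L\'opez and R. Souam, {\em Maximal surfaces of Riemann type in Lorentz-Minkowski space $\L^3$}, Michigan Math. J. 47 (2000), 469--497.

\bibitem{mr} V.~V. Mityushev and S.~V. Rogosin, {\em Constructive Methods for Linear and Nonlinear Boundary Value Problems for Analytic Functions}, Chapman \& Hall/CRC, 2000.

\bibitem{vekua} I.~N. Vekua, {\em Generalized Analytic Functions}, Pergamon Press, 1962.

\end{thebibliography}

\end{document}
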